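# Fast extractors on GLₙ and the average-case hardness of linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couteau, Melissaris and Radhika Sajith turn a weak solver for random $n\times n$ linear systems over $\mathbb F_q$ into one that works for every right-hand side, outside a fraction of about $q^{-2k}$ of the matrices. Their overhead per call is one $n\times k\times n$ matrix product. We reduce the exceptional fraction to $q^{-kn}$, over every finite field, with no more calls and the same exponent in the overhead. With overhead $n^{2+o(1)}$, the fraction drops from $q^{-\Theta(\sqrt n)}$ to $q^{-n^{3/2}}$. The main tool is a randomness extractor on $\mathrm{GL}_n(\mathbb F_q)$ that acts by fast row operations. Over fields of very large characteristic, we also show that the average-case and worst-case exponents of solving linear systems coincide.

## 1. Introduction

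Write $\mathbb F=\mathbb F_q$ and $G=\mathrm{GL}_n(\mathbb F)$, with $n\ge2$. As in [CMS], field operations, comparisons, and sampling a bit or a field element have unit cost.

A solver $\mathcal O$ has *success* $\alpha$ if $\Pr[\mathcal O(M,y)=M^{-1}y]\ge\alpha$ for uniform $M\in G$ and $y\in\mathbb F^n$. A matrix $M\in G$ is *$\delta$-exceptional* for an algorithm if, for some $y$, the algorithm fails to output $M^{-1}y$ with probability greater than $\delta$. Since $|G|<q^{n^2}$, an exceptional fraction of at most $q^{-n^2}$ is a worst-case guarantee.

Let $\omega(\kappa)=\omega(1,\kappa,1)$ be the exponent of multiplying an $n\times n^\kappa$ matrix by an $n^\kappa\times n$ matrix, and let $\omega=\omega(1)$. It is known that $\omega(0.32)=2$ [VXXZ]. The preprint [ABZ, Theorem 1.2], following work of OpenAI and Uznański [Uzn], shows that $\omega(1/2)=2$ over every field.

### 1.1 Previous results

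The best unconditional amplification we know for linear systems is due to Couteau, Melissaris and Radhika Sajith [CMS]. They give two reductions from a solver with success $\alpha$.

- Their Theorem 4.6 achieves exceptional fraction $\beta$ with $O(\alpha^{-1}\log(1/\beta\delta))$ calls and overhead $O(n^2)$ per call.
- Their Proposition 4.8 achieves exceptional fraction $64q^{-2k}/\alpha$ with $\lceil8\alpha^{-1}\ln(1/\delta)\rceil$ calls. Each call uses an update of rank $k$, which costs $n^{\omega(\kappa)+o(1)}$ for $k=n^\kappa$.

They deduce fine-grained one-way functions over sufficiently large fields. Their main open problem is to obtain a full worst-case to average-case reduction. Vaikuntanathan and Zamir [VZ] give such a reduction under a cryptographic assumption, the existence of trapdoored matrices.

### 1.2 New results

Let $W(n,k)$ be the largest cost of multiplying an $a\times b$ matrix by a $b\times n$ matrix, over all $a,b\le n$ with $ab\le kn$. Trivially $W(n,k)=O(kn^2)$. Lemma 6 shows that

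$$W(n,k)=O(n^2k^{\omega-2+o(1)}),\qquad W(n,\lceil n^\kappa\rceil)\le n^{\omega(\kappa)+o(1)}.$$

These are the bounds for a single update of rank $k$.

**Theorem 1 (main theorem).** Let $q$ be any prime power, and let $\mathcal O$ be a time-$T$ solver with known success $\alpha>0$. For all $1\le k\le n$ and $0<\delta<1/2$, there is an algorithm with the following properties.

1. It makes at most $\lceil2\alpha^{-1}\ln(1/\delta)\rceil$ calls to $\mathcal O$, all in dimension $n$.
2. It runs in time
$$O\!\left(\frac{T+W(n,k)\log^2n+n^2\log^4(n/\alpha)}{\alpha}\,\log\frac1\delta\right).$$
3. It never outputs a wrong solution.
4. The fraction of $\delta$-exceptional matrices is less than $q^{-kn}$.

For $\alpha\ge n^{-O(1)}$, the exceptional fractions compare as follows. Both columns use the same matrix multiplication bounds.

| Overhead per call | [CMS] | Theorem 1 |
|---|---|---|
| $n^2\,\mathrm{polylog}\,n$, without fast matrix multiplication | $q^{-\mathrm{polylog}\,n}$ | $q^{-n}$ |
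| $n^{2+o(1)}$, using [VXXZ] | $q^{-\Theta(n^{0.32})}$ | $q^{-n^{1.32}}$ |
| $n^{2+o(1)}$, using [ABZ] | $q^{-\Theta(n^{1/2})}$ | $q^{-n^{3/2}}$ |
| $n^{\omega(\kappa)+o(1)}$, for $0<\kappa<1$ | $q^{-\Theta(n^\kappa)}$ | $q^{-n^{1+\kappa}}$ |

If $\omega>2$, the last row gives exceptional fraction $q^{-n^{2-c}}$, for any fixed $c>0$, with overhead polynomially below $n^\omega$. A sharper analysis of the algorithms in [CMS] cannot give these bounds: updates of rank $k$ cannot do better than $q^{-O(k^2)}$ (Proposition 13).

Theorem 1 follows from an extractor. A random element $X$ of a finite set $\Omega$ has *deficiency at most $D$* if $\Pr[X=x]\le q^D/|\Omega|$ for all $x$. Write $\Delta(X)$ for the total variation distance from $X$ to the uniform distribution on $\Omega$.

**Theorem 2 (extractor).** For all $1\le k\le n$ and $0<\varepsilon<1$, there is a random matrix $R\in G$ such that $\Delta(RM)\le\varepsilon$ whenever $M\in G$ is independent of $R$ and has deficiency at most $kn$. One can sample a description of $R$, and multiply any $n\times n$ matrix on the left by $R$, in time
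$$O\big(W(n,k)\log^2n+n^2\log^4(n/\varepsilon)\big).$$

We obtain one-way functions from a weaker assumption than in [CMS]. A rectangular version of their function also removes the need for a large field.

**Corollary 3.** Let $q$ be any prime power, including $2$, and fix $0<\zeta<\eta$. Suppose that every uniform time-$n^{2+\eta}$ algorithm has, for all large $n$, at least a $q^{-n^{3/2}}$ fraction of $\frac13$-exceptional matrices. Let $\ell=\lceil\log_2^2n\rceil$, and define
$$f(A,x)=(A,Ax),\qquad A\in\mathbb F^{(n+\ell)\times n},\quad x\in\mathbb F^n.$$
Then $f$ is computable in time $O(n^2)$. Every uniform time-$n^{2+\eta-\zeta}$ algorithm inverts it on a uniform input with probability less than $n^{-\zeta/2}$, for all large $n$.

This corollary uses [ABZ]. With [VXXZ] instead, replace $3/2$ by $1.32$.

Our last result closes the gap to the worst case in very large characteristic. Let $\omega_p$ be the matrix multiplication exponent in characteristic $p$.

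**Theorem 4.** Let $n\ge3$, and let $\mathbb F$ have characteristic $p>2^{n^3}$. Suppose an algorithm outputs the first coordinate of $M^{-1}y$ with probability at least $2^{-n^2}$, for uniform $M\in G$ and $y$. Then its running time satisfies
$$T\ge\tfrac1{18}\lfloor n/3\rfloor^{\omega_p}.$$
Moreover, if $p$ grows fast enough with $n$, the average-case and worst-case exponents of solving linear systems both equal $\omega_0$.

Theorem 4 is not a black-box reduction, and it depends on charging unit cost for field operations. Its algebraic core is Andrews's characteristic-zero lower bound for multiples of the determinant [And], which we reprove in the form we need. Over small fields, a full worst-case reduction with overhead polynomially below $n^\omega$ remains open.

### 1.3 Idea of the extractor

A random matrix can have deficiency $kn$ because some $a\times b$ block is fixed, for any shape with $ab=kn$. An update of rank $k$ cannot hide such a block when both sides are much longer than $k$. We therefore inject a fresh random block of every dyadic shape with area about $kn$. A sparse triangular matrix spreads these blocks over the rows, and Toeplitz matrices spread them over the columns. No shape has a larger multiplication exponent than the $n\times k$ shape.

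Section 3 shows that this additive mask repairs every source of deficiency about $kn$. Section 4 transfers the result from addition of matrices to multiplication in $G$.

We use several classical ideas: the equivalence of extractors and samplers [Zuc], extraction with a seed proportional to the deficiency [GW], block sources [CG], leftover hashing [ILL], sparse preconditioning [Wie], and the subgroup algorithm [DS].

## 2. Preliminaries

A uniform square matrix is invertible with probability greater than $1/4$. A uniform $a\times b$ matrix with $a\ge b$ has rank less than $b$ with probability at most $q^{b-a}$.

In Sections 2–4, fix $n,k,\varepsilon$ and put
$$L=\lceil\log_2(20n^2/\varepsilon)\rceil,\qquad\gamma=2^{-L}.$$
Thus $q^{-L}\le\gamma$. Let $w$ be the power of two with $4L\le w<8L$.

**Lemma 5.** Let $X\in\Omega$ have deficiency at most $D$.

1. Applying an independent random bijection of $\Omega$ preserves this bound.
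2. Let $\pi:\Omega\to\Omega'$ be a surjection whose fibers have equal size. Then $\pi(X)$ has deficiency at most $D$. Except with probability $\gamma$ over $z=\pi(X)$, the conditional law of $X$ on $\pi^{-1}(z)$ has deficiency at most $D+L$.

*Proof.* Only the last claim needs an argument. The values $z$ of probability less than $q^{-L}/|\Omega'|$ have total probability at most $\gamma$. For every other $z$, each conditional probability is at most $q^{D+L}|\Omega'|/|\Omega|$. ∎

**Lemma 6.** For fixed $\tau>\omega$, we have $W(n,k)=O(n^2k^{\tau-2})$. For fixed $\kappa\in[0,1]$ and $\tau>\omega(\kappa)$, we have $W(n,\lceil n^\kappa\rceil)=O(n^\tau\log n)$.

*Proof.* Let $a,b\le n$ with $ab\le kn$.

For the first bound, we may assume $\tau\le3$. Cut both matrices into square blocks of side $c=\min(a,b)$. The cost is $O(abn\,c^{\tau-3})$. If $c\ge k$, use $ab\le kn$. If $c<k$, use $ab\le cn$.

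For the second bound, let $k=\lceil n^\kappa\rceil$. Choose a constant $N\ge2$, with $K=\lceil N^\kappa\rceil$, such that the matrix multiplication tensor $\langle N,K,N\rangle$ has rank $\rho\le N^\tau$. The tensor $\langle K,N,N\rangle$ has the same rank, and $\rho\ge N^2$.

Put $j=\lceil\log_Nn\rceil$, so that $N^j\ge n$ and $K^j\ge k$. Recurse for $i$ levels with the first algorithm and for $j-i$ levels with the second. In time $O(j\rho^j)$, this computes a product of shape $\langle a_i,b_i,N^j\rangle$, where
$$a_i=N^iK^{j-i},\qquad b_i=(NK)^j/a_i.$$
Take the least $i$ with $a_i\ge a$. If $i=0$, then $b_i=N^j\ge b$. Otherwise $a_i<Na$, and so $b_i\ge kn/(Na)\ge b/N$. In both cases, $N$ such products suffice. ∎

The bounds quoted from [VXXZ, ABZ] hold uniformly in $q$. Indeed, a fixed bilinear algorithm over $\mathbb Q$ reduces modulo all but finitely many primes, and each remaining prime has its own algorithm.

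## 3. An additive mask for matrices

### 3.1 Sparse combinations of rows

Let $d\ge w$ be a power of two. Define a distribution $\sigma_d$ on $\mathbb F^d$ as follows. Split the coordinates into $w$ groups of equal size. Independently in each group, choose one uniform position and give it a uniform value in $\mathbb F$. All other coordinates are zero.

The next lemma is a variant of an observation of Odlyzko [Odl].

**Lemma 7.** If $A\subseteq\mathbb F^d$ is an affine subspace of dimension at most $d/2$, then $\Pr_{u\sim\sigma_d}[u\in A]\le\gamma$.

*Proof.* Let $V$ be the direction space of $A$. Choose a set $J$ of at least $d/2$ coordinates whose unit vectors are linearly independent modulo $V$. Let $r$ be the number of sampled positions that lie in $J$.

Fix all the sampled positions, and the values at those outside $J$. At most one assignment of the remaining $r$ values puts $u$ in $A$. Hence
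$$\Pr[u\in A]\le\mathbb E\,2^{-r}=\prod_{\text{groups }g}\Big(1-\frac{w|J\cap g|}{2d}\Big)\le e^{-w/4}\le\gamma.\qquad∎$$

We now show that a sparse random combination of $d$ rows inherits only about a $2/d$ share of their total deficiency.

**Lemma 8.** Let $X=(X_0,\dots,X_d)\in(\mathbb F^m)^{d+1}$ have deficiency at most $D$, and let $t\ge2D/d+2L$. For $u\in\mathbb F^d$, put
$$Y_u(x)=x_0+\sum_{j=1}^du_jx_j,\qquad H_u=\{y:\Pr[Y_u(X)=y]>q^{t-m}\}.$$
If $u\sim\sigma_d$ is independent of $X$, then $\Pr[Y_u(X)\in H_u]\le3\gamma$.

*Proof.* Each set $H_u$ has density at most $q^{-t}$ in $\mathbb F^m$. Define
$$p(x)=\Pr_u[Y_u(x)\in H_u],\qquad B=\{x:p(x)\ge2\gamma\}.$$

Let $\ell=d/2$. Draw $u^1,\dots,u^\ell$ independently from $\sigma_d$, and independently draw a *uniform* $x$. Let $\mathcal E$ be the event that the $u^i$ are affinely independent and that $Y_{u^i}(x)\in H_{u^i}$ for every $i$. We bound $\Pr[\mathcal E]$ in two ways.

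First fix affinely independent $u^1,\dots,u^\ell$. The vectors $(1,u^i)$ are linearly independent, so the rows $Y_{u^i}(x)$ are independent and uniform. Therefore $\Pr[\mathcal E]\le q^{-t\ell}$.

Next fix $x\in B$ and draw the $u^i$ in order. By Lemma 7, $u^i$ lies in the affine hull of its predecessors with probability at most $\gamma$. So, with conditional probability at least $p(x)-\gamma\ge\gamma$, it avoids that hull and satisfies $Y_{u^i}(x)\in H_{u^i}$. Therefore $\Pr[\mathcal E\mid x]\ge\gamma^\ell$.

It follows that $B$ has density at most $\gamma^{-\ell}q^{-t\ell}$. Since $t\ell\ge D+2L\ell$,
$$\Pr[X\in B]\le q^D\gamma^{-\ell}q^{-t\ell}\le\gamma^\ell\le\gamma.$$
Thus $\mathbb E\,p(X)\le2\gamma+\gamma$. ∎

### 3.2 Repairing one row

The following is an additive form of the leftover hash lemma.

**Lemma 9.** Let $Y\in\mathbb F^m$ be a random row. Let $\theta$ be the total probability of the values that have probability greater than $q^{t-m}$. Let $b\ge t+2L$. Independently choose a uniform $b\times m$ Toeplitz matrix $Q$ and a uniform row $s\in\mathbb F^b$. Then
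$$\mathbb E_Q\,\Delta(Y+sQ\mid Q)\le\theta+\gamma.$$

*Proof.* All norms are taken with respect to the uniform probability measure. Write the density of $Y$ as $f_0+f_1$, where $f_1$ is the part on the heavy values. Then $\|f_1\|_1=\theta$ and $\|f_0\|_2^2\le q^t$.

Let $A_Q$ denote convolution with the law of $sQ$. It preserves the Fourier coefficient at a column vector $c$ if $Qc=0$, and kills it otherwise. For $c\ne0$, the vector $Qc$ is uniform: as a linear function of the diagonals of $Q$, it has a triangular $b\times b$ submatrix whose diagonal entries are the first nonzero entry of $c$. By Parseval's identity,
$$\mathbb E_Q\|A_Qf_0-\mathbb Ef_0\|_2^2\le q^{-b}\|f_0\|_2^2\le\gamma^2.$$
Also $\|A_Qf_1-\mathbb Ef_1\|_1\le2\theta$. Total variation is half the $L^1$ distance, so the claim follows from the Cauchy–Schwarz inequality. ∎

### 3.3 The mask

**Proposition 10.** Let $r,m\le n$ and $D=kn+L$. There is a random matrix $Z\in\mathbb F^{r\times m}$ with the following properties.

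1. If $X\in\mathbb F^{r\times m}$ is independent of $Z$ and has deficiency at most $D$, then $\Delta(X+Z)\le5n\gamma$.
2. One can sample a description of $Z$, and compute $ZB$ for any $B\in\mathbb F^{m\times n}$, in time $O(W(n,k)\log n+n^2L^3)$.

*Proof.* **Construction.** For $w<i\le r$, let $d(i)$ be the power of two with $d(i)<i\le2d(i)$. Note that $d(i)\ge w$. For each value $d$ that occurs, put
$$t_d=\frac{2(D+L)}d+2L,\qquad b_d=\min\{m,\lceil t_d\rceil+2L\}.$$
Make the following choices, each with fresh randomness.

- Let $P$ be an $r\times r$ lower triangular matrix with ones on the diagonal. For $i>w$, the first $d(i)$ entries of row $i$ form a sample $u_i\sim\sigma_{d(i)}$. All other off-diagonal entries are zero.
- If $b_d=m$, let $Q_d=I_m$. Otherwise, let $Q_d$ be a uniform $b_d\times m$ Toeplitz matrix.
- Let $N$ be the $r\times m$ matrix with the following rows. For $i\le w$, the row $N_i$ is uniform. For $i>w$, it is $N_i=s_iQ_{d(i)}$, where $s_i$ is uniform in $\mathbb F^{b_{d(i)}}$.

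Set $Z=P^{-1}N$.

**Distance from uniform.** Write $Y=PX$ and $Q=(Q_d)_d$. Then $X+Z=P^{-1}(Y+N)$. By convexity and the chain rule for total variation,
$$\Delta(X+Z)\le\sum_{i=1}^r\mathbb E\,\Delta\big(Y_i+N_i\mid(Y+N)_{>i},P,Q\big).$$
Conditioning on both $Y_{>i}$ and $N_{>i}$, in place of their sum, can only increase the $i$-th term. Given $P$ and $Q$, the rows $N_{>i}$ are independent of $(Y,N_i)$. Hence it suffices to prove
$$\mathbb E\,\Delta(Y_i+N_i\mid Y_{>i},P,Q)\le5\gamma.\tag{1}$$

If $i\le w$ or $b_{d(i)}=m$, then $N_i$ is uniform and the left side of (1) is zero. Otherwise, write $d=d(i)$. The rows of $P$ before row $i$ play no role in (1). Fix the rows of $P$ after row $i$.

Since $P$ is unit triangular, the map $X\mapsto(X_1,\dots,X_i,Y_{>i})$ is a bijection. By Lemma 5, except with probability $\gamma$ over $Y_{>i}$, the conditional law of $(X_1,\dots,X_i)$ has deficiency at most $D+L$. The same bound then holds for its marginal $(X_i,X_1,\dots,X_d)$.

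Fix such a value of $Y_{>i}$. The variables $u_i,Q_d,s_i$ are independent of $X$ and of everything fixed so far, and
$$Y_i=X_i+\sum_{j\le d}u_{i,j}X_j.$$
Let $\theta(u_i)$ be the total conditional probability of the values of $Y_i$ whose conditional probability exceeds $q^{t_d-m}$. Lemma 8 gives $\mathbb E\,\theta(u_i)\le3\gamma$. For each $u_i$, Lemma 9 bounds the distance, averaged over $Q_d$, by $\theta(u_i)+\gamma$. Adding the discarded probability $\gamma$ proves (1).

**Running time.** Sampling takes time $O(n^2L)$. To compute $ZB=P^{-1}(NB)$, first multiply the initial $\min(r,w)$ rows of $N$ by $B$ directly, in time $O(Ln^2)$.

Next treat each of the $O(\log n)$ values of $d$. Computing $Q_dB$ takes at most $n$ polynomial multiplications, and hence $O(n^2L^2)$ operations over any field [CK]. We then multiply the result by the matrix whose rows are the $s_i$ with $d(i)=d$. This matrix has at most $d$ rows and has $b_d$ columns.

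Put $b'=\min\{n,\lfloor kn/d\rfloor\}$. Then $b_d\le2b'+O(L)$ and $db'\le kn$. So the product splits into at most two products of cost $W(n,k)$ each, and a remainder of cost $O(Ldn)$.

Finally, $P$ has $O(L)$ nonzero entries per row. Applying $P^{-1}$ by forward substitution costs $O(Ln^2)$. ∎

## 4. The extractor on $G$

Let $I,J\subseteq[n]$ be disjoint, and let $Z\in\mathbb F^{I\times J}$. The *shear* $E(Z)$ is the identity matrix with $Z$ inserted in rows $I$ and columns $J$. For fixed $I,J$, these matrices form a subgroup of $G$, and $E(Z)E(Z')=E(Z+Z')$.

**Lemma 11.** Let $M\in G$ have deficiency at most $kn$. Independently of $M$, let $Z$ be the mask of Proposition 10 and let $U$ be uniform in $\mathbb F^{I\times J}$. Then $E(Z)M$ and $E(U)M$ are at total variation distance at most $6n\gamma$.

*Proof.* Choose a representative $M_c$ for each right coset $c$ of the subgroup of shears. We can write $M=E(X)M_c$ uniquely. By Lemma 5, except with probability $\gamma$ over $c$, the conditional law of $X$ has deficiency at most $kn+L$.

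The two matrices to be compared are $E(X+Z)M_c$ and $E(X+U)M_c$. On each good coset, their distance is at most $5n\gamma$ by Proposition 10. ∎

It remains to express an almost uniform invertible matrix as a short product of uniform shears. Define $R_s^*\in\mathrm{GL}_s(\mathbb F)$ recursively. If $s\le4L$, let it be uniform. Otherwise, put $a=\lfloor s/2\rfloor$ and $h=\lfloor s/4\rfloor$, and set
$$R_s^*=\begin{pmatrix}I_a&U_1\\0&I\end{pmatrix}\begin{pmatrix}I_a&0\\U_2&I\end{pmatrix}\begin{pmatrix}I_h&U_3\\0&I\end{pmatrix}\begin{pmatrix}I_h&0\\0&R^*_{s-h}\end{pmatrix}.\tag{2}$$
Here the four factors are independent and the $U_j$ are uniform. The recursion has depth $\lambda=O(\log n)$, and also $\lambda\le n$.

**Lemma 12.** $\Delta(R_n^*)\le\lambda\gamma$.

*Proof.* It suffices to show that (2) is $\gamma$-close to uniform when $R_{s-h}^*$ is exactly uniform. In that case, the product of the last two factors is uniform in the subgroup that fixes $e_1,\dots,e_h$. The whole product is therefore uniform conditioned on its first $h$ columns.

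Let $V$ consist of the first $h$ columns of $I_a$. The first $h$ columns of (2) are
$$\begin{pmatrix}V+U_1C\\C\end{pmatrix},\qquad C=U_2V.$$
The matrix $C$ is uniform. It has rank $h$ except with probability at most $q^{h-(s-a)}\le q^{-s/4}\le\gamma$. Given any $C$ of rank $h$, the top block is uniform.

Thus every $s\times h$ matrix whose bottom block has rank $h$ occurs with probability exactly $q^{-sh}$. As the first $h$ columns of a uniform invertible matrix, it occurs with probability at least $q^{-sh}$. The two distributions therefore share mass at least $1-\gamma$. ∎

**Proof of Theorem 2.** Unrolling (2) writes $R_n^*$ as a product of $3\lambda$ independent uniform shears and one final factor. The final factor is a uniform invertible block of size at most $4L$, padded with the identity.

Define $R$ by making two changes.

- Replace the uniform block of each shear by an independent mask from Proposition 10.
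- Sample the final block by at most $3L$ rejection trials, and use the identity if all of them fail.

The second change affects the distribution by at most $(3/4)^{3L}\le\gamma$.

For the first change, replace the shears one at a time. The shear being replaced acts on the product of $M$ with the factors to its right. This product is independent of the shear, and it has deficiency at most $kn$ by Lemma 5. So Lemma 11 applies, and the independent factors to the left cannot increase the distance.

By Lemma 12, $\Delta(R_n^*M)\le\lambda\gamma$. Altogether,
$$\Delta(RM)\le3\lambda\cdot6n\gamma+\lambda\gamma+\gamma\le20n^2\gamma\le\varepsilon.$$

The $O(\log n)$ shears cost $O(W(n,k)\log^2n+n^2L^4)$ in total. Sampling and applying the final block costs $O(L^4+L^2n)$. ∎

## 5. Amplification and its consequences

**Proof of Theorem 1.** Use Theorem 2 with $\varepsilon=\alpha/2$. On input $(M,y)$, repeat the following at most $\lceil2\alpha^{-1}\ln(1/\delta)\rceil$ times.

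1. Sample $R$ and a uniform $z\in\mathbb F^n$.
2. Compute $x=\mathcal O\big(RM,\;R(y+Mz)\big)-z$.
3. If $Mx=y$, output $x$ and stop.

If every attempt fails, output $\bot$. Properties 1–3 are immediate.

For $A\in G$, let $g(A)$ be the success probability of $\mathcal O$ on $A$ with a uniform right-hand side. Given $R$, the queried right-hand side is uniform, and the queried system has solution $M^{-1}y+z$. So each attempt succeeds with probability $\mathbb E_R\,g(RM)$, whatever $y$ is. Let
$$B=\{M\in G:\mathbb E_R\,g(RM)<\alpha/2\}.$$
For $M\notin B$, all attempts fail with probability at most $\delta$.

Suppose that $|B|\ge q^{-kn}|G|$. A uniform $M\in B$ then has deficiency at most $kn$. Theorem 2 gives $\mathbb E\,g(RM)\ge\alpha-\varepsilon=\alpha/2$, contradicting the definition of $B$. ∎

**Proof of Corollary 3.** Suppose an algorithm inverts $f$ with probability at least $\alpha=n^{-\zeta/2}$ for infinitely many $n$. A uniform $A$ has full column rank except with probability at most $q^{-\ell}$, which is at most $\alpha/2$ for large $n$. Conditioned on full rank, the inverter therefore recovers $x$ with probability at least $\alpha/2$.

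Given a uniform invertible system $(M,y)$, sample a uniform $H\in\mathbb F^{\ell\times(n+\ell)}$. With probability at least $1/2$ it has rank $\ell$, and its kernel is then a uniform subspace of dimension $n$. Gaussian elimination gives an $(n+\ell)\times n$ basis matrix $C$ for this kernel, in which $n$ of the rows form the identity. Computing $C$, $CM$ and $Cy$ takes time $O(\ell n^2)$.

The matrix $CM$ is a uniform basis of a uniform subspace, so it is uniform among matrices of full column rank. Also $Cy=(CM)x$, where $x=M^{-1}y$ is uniform and independent of $CM$. Running the inverter on $(CM,Cy)$ therefore gives a solver with success $\alpha/4$.

Apply Theorem 1 with $k=\lceil\sqrt n\rceil$ and $\delta=1/3$. By Lemma 6 and $\omega(1/2)=2$, the running time is $O(n^{2+\eta-\zeta/2})$. For infinitely many $n$, the exceptional fraction is less than $q^{-n^{3/2}}$. This contradicts the assumption. ∎

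**Approximate solvers.** Theorem 6.1 of [CMS] turns a solver with expected coordinate agreement $1/q+\epsilon$ into an exact solver with success $7/8$. It uses $O(\epsilon^{-2}\log(n/\epsilon))$ calls. Applying Theorem 1 to that exact solver improves their exceptional fraction $74q^{-2k}$ to $q^{-kn}$.

### Low-rank updates cannot achieve this bound

For updates of rank $k$, [CMS] show that the exceptional fraction cannot in general be smaller than about $q^{-2kn}$. The actual obstruction is much stronger.

**Proposition 13.** Let $k+4\le n$. There are a solver with success $1/2$ and a set $B\subseteq G$ of density at least $\frac14q^{-(k+4)^2}$ with the following property. The solver returns $\bot$ on every matrix $A$ that satisfies $\operatorname{rank}(A-M)\le k$ for some $M\in B$.

*Proof.* Put $d=k+4$, and write $A'$ for the leading $d\times d$ block of $A$. Let $B=\{M\in G:M'=I_d\}$. Conditioned on having this leading block, a uniform matrix has a uniform Schur complement. This gives the density bound.

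Let the solver return $\bot$ if $\operatorname{rank}(A'-I_d)\le k$, and the correct solution otherwise. It has the required property. A uniform $d\times d$ matrix has fewer than one nonzero kernel vector in expectation. So it has corank at least $4$ with probability at most $1/15$. Conditioning on $A\in G$ raises this to at most $4/15$. ∎

**The role of rectangular multiplication.** Let $R$ be any random matrix with the extraction property of Theorem 2, and let $V$ consist of the first $k$ columns of $I_n$. The uniform distribution on $\{M\in G:MV=V\}$ has deficiency at most $kn$. Hence $RV$ is $\varepsilon$-close to a uniform $n\times k$ matrix of rank $k$. Applying $R$ to $VB$ multiplies this matrix by an arbitrary $k\times n$ matrix $B$. So a substantially faster extractor of this form would give a faster way to generate random $n\times k\times n$ products.

## 6. Very large characteristic

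We first spell out the model, which is the field-operation model of [CMS]. Every stored field element is an input, a constant, a uniform sample, or the result of an arithmetic operation. The control flow learns about field elements only through yes/no tests, each of which costs one step. The proof allows these tests to be arbitrary predicates, and it allows nonuniform algorithms.

Let $K=\overline{\mathbb F}_p$. A tensor over $K$ has *border rank* at most $r$ if it lies in the Zariski closure of the tensors of rank at most $r$. We use three classical facts.

- **Baur–Strassen [BS].** If a polynomial is computed with $s$ nonscalar multiplications, all its first partial derivatives can be computed with $3s$.
- **Border rank and $\omega$ [BCS, Chapters 15 and 20].** The border rank of $\langle m,m,m\rangle$ over $K$ is at least $m^{\omega_p}$. Over $\mathbb C$ it is at least $m^{\omega_0}$.
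- **Borel's fixed point theorem [Bor, Theorem 10.4].** A connected solvable linear algebraic group acting on a nonempty projective variety over $K$ has a fixed point.

In characteristic zero, the next lemma is due, up to constants, to Andrews [And], building on Andrews and Forbes [AF]. We follow their strategy of degenerating to a product of minors.

**Lemma 14.** Let $X$ be an $n\times n$ matrix of variables, and let $m=\lfloor n/3\rfloor$. Let $F_0\in K[X]$ be a nonzero multiple of $\det X$ of degree less than $p$, computed with $s$ nonscalar multiplications. Then $\langle m,m,m\rangle$ has border rank at most $6s$.

*Proof.* Write $\partial^3F(X_0)$ for the trilinear form given by the third derivatives of $F$ at $X_0$.

**Step 1: $\partial^3F_0(X_0)$ has rank at most $6s$ at every $X_0$.** Take a circuit for the gradient with $3s$ multiplications, and expand every gate around $X_0$. The quadratic part of a product $gh$ is $g_0h_2+g_2h_0+g_1h_1$. By induction, all quadratic parts lie in the span of $3s$ products of two linear forms. Each such product has a Hessian of rank at most two, which proves the claim.

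**Step 2: pass to a product of minors.** Let $\mathcal C$ be the set of polynomials $F$ of degree less than $p$ such that $\det X$ divides $F$ and $\partial^3F(X_0)$ has border rank at most $6s$ for all $X_0$. This is a closed cone containing $F_0$. It is invariant under the substitutions $X\mapsto SXU$ with $S,U$ invertible.

Apply Borel's theorem to the projectivization of $\mathcal C$, with $S$ lower triangular and $U$ upper triangular. We obtain a nonzero $F\in\mathcal C$ and a character $\chi$ with
$$F(SXU)=\chi(S,U)F(X).$$
The character is a Laurent monomial in the diagonal entries of $S$ and $U$.

Let $\mu_i$ be the $i$-th leading principal minor of $X$, with $\mu_0=1$. A generic $X$ factors as $SU$, with $U$ unit upper triangular and $S_{ii}=\mu_i/\mu_{i-1}$. Therefore
$$F=c\prod_{i=1}^n\mu_i^{e_i},\qquad c\ne0,\quad e_i\in\mathbb Z.$$
The $\mu_i$ are distinct irreducible polynomials, and $\mu_n$ divides $F$. Hence $e_i\ge0$ for all $i$, and $e_n\ge1$. Each sum $\lambda_i=\sum_{j\ge i}e_j$ lies between $1$ and $\deg F<p$, so it is nonzero in $K$.

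**Step 3: find matrix multiplication.** For $m\times m$ matrices $A,B,C$, substitute
$$X=\begin{pmatrix}I&A&0\\0&I&B\\C&0&I\end{pmatrix}\oplus I_{n-3m}.$$
The first $2m$ leading minors equal $1$. The Schur complement of the leading $2m\times2m$ block is $(I+CAB)\oplus I_{n-3m}$. Thus
$$F(X)/c=1+\sum_{j=1}^m\lambda_{2m+j}(CAB)_{jj}+(\text{terms of degree at least }6).$$
Restrict the three arguments of $\partial^3F(I)$ to the $A$, $B$ and $C$ blocks, and rescale the rows of $C$. The result is $\operatorname{tr}(CAB)$, which is the tensor $\langle m,m,m\rangle$. Since $F\in\mathcal C$, its border rank is at most $6s$. ∎

**Proof of Theorem 4.** Put $m=\lfloor n/3\rfloor$, and suppose that $T<m^{\omega_p}/18$. Then $T\le n^3/486$.

Fix the discrete random choices so as to preserve the success probability. Treat the at most $T$ sampled field elements as extra inputs $z$. There are now at most $2^T$ computation paths. More than a quarter of all matrices are invertible. So, for some path, at least a $2^{-n^2-T-2}$ fraction of all triples $(M,y,z)$ have $M$ invertible, follow that path, and yield the correct output.

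Along this path, represent each value by a numerator and a denominator polynomial, without cancelling. Each operation takes at most three polynomial multiplications and at most doubles the largest degree. The output is therefore $P/Q$, where $P$ and $Q$ have degree at most $2^T$ and are computed with at most $3T$ multiplications. The polynomial $Q$ is nonzero, because it is nonzero at every input that follows the path.

The polynomial
$$\Phi=P\cdot\det M-Q\cdot(\operatorname{adj}(M)y)_1$$
vanishes on all the successful triples of the path. If $\Phi\ne0$, the Schwartz–Zippel lemma bounds its fraction of zeros by
$$\frac{2^T+n}{q}<2^{T+n-n^3}\le2^{-n^2-T-2}.$$
The last inequality uses $n\ge3$ and $T\le n^3/486$. Hence $\Phi=0$.

The irreducible polynomial $\det M$ does not divide $(\operatorname{adj}(M)y)_1$, so it divides $Q$. Substitute constants from $K$ for $y$ and $z$ so that $Q$ stays nonzero. Since $2^T<p$, Lemma 14 gives $m^{\omega_p}\le18T$, a contradiction.

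For the last claim, let $r\ge m^{\omega_0}$ be the border rank of $\langle m,m,m\rangle$ over $\mathbb C$. Some integer polynomial vanishes identically on sums of $r-1$ rank-one tensors and is nonzero at $\langle m,m,m\rangle$. Both properties survive reduction modulo every prime above some threshold $p_0(n)$. For $p>\max\{p_0(n),2^{n^3}\}$, the argument above therefore gives $T\ge m^{\omega_0}/18$.

Conversely, fix $\tau>\omega_0$. A rational bilinear algorithm with exponent below $\tau$ reduces modulo all large primes. It gives a worst-case solver with running time $O(n^\tau)$ [BH]. So both exponents equal $\omega_0$. ∎

Over these fields, we obtain the win-win that [CMS] ask for. If $\omega_0=2$, every invertible system can be solved in $n^{2+o(1)}$ operations. If $\omega_0>2$, their function $(M,x)\mapsto(M,Mx)$ takes $O(n^2)$ operations to evaluate, and time $o(n^{\omega_0})$ inverts it with probability at most $2^{-n^2}+1/(q-1)$ for large $n$. In the second case, their key agreement protocol is also secure against key recovery in time $o(n^{\omega_0})$. This is because key recovery yields one coordinate of a random system with $O(n^2)$ extra operations and a loss of $q^{-n}$ in probability [CMS, Proposition 8.3].
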